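# Positive Wigner majorants and the Mizohata–Takeuchi exponent 1/3 for curves in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every well-curved curve in $\mathbb R^n$, and for every $C^\infty$ curve, we prove the local Mizohata–Takeuchi and Stein inequalities with loss $R^{1/3+\varepsilon}$. For $n\ge3$ the best previous exponents were $2/5$ for the moment curve in $\mathbb R^3$ and $1/2$ otherwise. In dual form, $|Eg|^2$ is dominated by a non-negative superposition of normal hyperplanes whose marginal is at most $C_\varepsilon R^{1/3+\varepsilon}|g|^2$.

## 1. Introduction

Let $e(u)=e^{2\pi iu}$. For a curve $\phi:[0,1]\to\mathbb R^n$ put
$$Eg(x)=\int_0^1 g(t)\,e(-x\cdot\phi(t))\,dt .$$
The curve is *well-curved* if it is $C^{n+1}$ and $\det(\phi',\dots,\phi^{(n)})$ never vanishes. The Radon transform over normal hyperplanes and its adjoint are
$$\mathcal Rw(t,v)=\frac1{|\phi'(t)|}\int_{x\cdot\phi'(t)=v}w,\qquad \mathcal R^*W(x)=\int_0^1W(t,x\cdot\phi'(t))\,dt .$$
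Let $B_R=\{|x|\le R\}$. The Mizohata–Takeuchi problem asks for which $\alpha$ one has, for all $w\ge0$,
$$\int_{B_R}|Eg|^2w\le CR^\alpha\,\|\mathcal Rw\|_\infty\|g\|_2^2. \tag{MT}$$
Stein's stronger inequality is
$$\int_{B_R}|Eg|^2w\le CR^\alpha\int_0^1|g(t)|^2\sup_v\mathcal Rw(t,v)\,dt. \tag{ST}$$

### Previous results

Tierney [T] proved a Wigner representation $|Eg|^2=X_{2k}^*W_{2k}g$. It writes $|Eg|^2$ as a signed superposition of lines, or of $\lfloor n/2\rfloor$-planes for the helix. She notes that wave packets suggest normal hyperplanes, and shows that her construction cannot produce them. Her main weighted inequalities have a mixed Sobolev norm of these lower-dimensional transforms in place of $\|\mathcal Rw\|_\infty$. For (MT) itself she obtains $\alpha=1$.

The other known exponents in (MT), up to $\varepsilon$, are as follows.

| Curve | Exponent | Source |
|---|---|---|
| Well-curved, $n=2$ | $1/3$ | Carbery–Iliopoulou–Wang [CIW] |
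| Well-curved, any $n$ | $\frac{n-3}2+\frac2n-\frac2{n^2(n+1)}$ | Carbery–Li–Pang–Yung [CLPY] |
| Well-curved, any $n$ | $1/2$ | noted by Roy [R, Remark 1.4] |
| Moment curve, $n=3$ | $2/5$ | Roy [R, Theorem 1.3] |

### New results

For a finite positive measure $\mu$ let
$$\mathcal M\mu(t)=\sup_{v\in\mathbb R}\mu\{x:|x\cdot\phi'(t)-v|<1\}.$$

**Theorem 1.** *Let $\phi$ be a well-curved curve in $\mathbb R^n$, $n\ge2$, and let $\alpha>1/3$. There is $C=C(\phi,\alpha)$ such that the following hold for all $R\ge1$ and $g\in L^2[0,1]$.*

*(a) For every finite positive measure $\mu$ on $B_R$,*
$$\int|Eg|^2\,d\mu\le CR^\alpha\int_0^1|g(t)|^2\,\mathcal M\mu(t)\,dt .$$
*In particular (ST) and (MT) hold.*

*(b) There is a function $W\ge0$ on $[0,1]\times\mathbb R$ with*
$$|Eg|^2\le\mathcal R^*W\ \text{ on }B_R,\qquad \int_{\mathbb R}W(t,v)\,dv\le CR^\alpha|g(t)|^2 .$$

For smooth curves no curvature is needed.

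**Theorem 2.** *Let $k\ge3$, and let $\phi$ be any $C^k$ curve in $\mathbb R^n$ with $|\phi^{(j)}|\le1$ for $1\le j\le k$. Then the conclusions (a) and (b) hold for every $\alpha>\frac13+\frac1{3k}$, with a constant depending only on $k$ and $\alpha$, and not on $n$. In particular they hold for every $C^\infty$ curve and every $\alpha>1/3$.*

Part (b) replaces Tierney's lines by hyperplanes and her signed density by a non-negative one. The price is that the identity becomes a local inequality, so we do not recover her global estimates for signed weights.

We do not claim that $1/3$ is sharp. For the moment curve, measures on $\mathbb R^2\times\{0\}$ turn (a) into the same inequality for the parabola. Hence some positive power of $R$ is necessary, by [CFKOZZ]. For the same reason, any exponent below $1/3$ would improve [CIW] for the parabola, where $1/3$ is Guth's barrier for wave packet methods (see [CIW]).

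### Method

We follow a weighted $L^2$ energy as the curve is cut into shorter arcs. Planar refined decoupling, our only deep input, controls the part of $\mu$ that lies near a few 2-planes inside each plank. The rest is controlled by a new incidence estimate, Proposition 3. Its exponent $4/3$ is the one obtained for tangencies of well-spaced circles by Maldague and Ortiz [MO], in place of Wolff's $3/2$.

We prove Proposition 3 by passing to a limiting entropy function. Limiting submodular "branching functions" were used in incidence geometry by Cohen, Pohoata and Zakharov [CPZ]. The two-copy argument in §4 is an entropy form of the classical $L^2$ arguments of Kaufman and Córdoba.

## 2. Boxes and the incidence estimate

Through §5, $\phi$ is a fixed well-curved curve and $R$ is large. Implicit constants may depend on $\phi$ and on fixed small parameters, but never on $R$, $\mu$ or $\Omega$.

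Put $x_j(t)=x\cdot\phi^{(j)}(t)$, so that $|x|\approx\max_{j\le n}|x_j(t)|$. For $a\in\mathbb R^n$ let
$$B(t,a)=\{x:|x_j(t)|\le R^{a_j},\ 1\le j\le n\}.$$
We write $\|\cdot\|_B$ for the norm with unit ball $B$. Define
$$\mathcal A=\{(a,\sigma)\in\mathbb R^n\times\mathbb R:\ 0\le a_{j+1}-a_j\le\sigma\text{ for }1\le j<n\}.$$
Then
$$(a,\sigma)\in\mathcal A,\quad |t-t'|\lesssim R^{-\sigma}\quad\Longrightarrow\quad B(t',a)\subset CB(t,a). \tag{2.1}$$
Indeed, the vector $y(t)=(R^{-a_j}x_j(t))_j$ satisfies $|y'|\lesssim R^\sigma|y|$, and Gronwall's inequality applies.

Let
$$S_R=\{x:\ |x|\le R^2,\ |x_j(t)|\le R\text{ for all }t\text{ and }2\le j\le n\},$$
so that $B_R\subset S_{CR}$. Our standing hypothesis is
$$\emptyset\ne\Omega\subset[0,1),\qquad \operatorname{supp}\mu\subset S_R,\qquad \mathcal M\mu\le1\text{ on }\Omega. \tag{2.2}$$
It gives total mass $\|\mu\|\lesssim R^2$. With (2.1) it also gives
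$$\mu(z+B(t,a))\lesssim R^{(a_1)_+}\quad\text{if }(a,\sigma)\in\mathcal A,\ \operatorname{dist}(t,\Omega)\le R^{-\sigma}. \tag{2.3}$$

For $s>0$ and $\delta=R^{-s}$, let $\mathcal T_s$ be the set of $t\in\delta\mathbb Z$ such that $[t,t+\delta)$ meets $\Omega$. Define the *plank*
$$P_{t,s}=B\big(t,(s,2s,\dots,ns)\big).$$
Let $\mathcal U_{t,s}$ be the tiling of $\mathbb R^n$ by the level sets of $x\mapsto(\lfloor\delta^jx_j(t)\rfloor)_j$. For $0<3\eta\le s$ define the *cell*
$$Q_{t,s}=B\big(t,(s,\,2s,\,3(s-\eta),\dots,n(s-\eta))\big)\subset P_{t,s}.$$

**Proposition 3.** *There is $A=A(n)$ with the following property. Let $0<3\eta\le s\le\frac12$, $\gamma>0$ and $R\ge R_0(\phi,s,\eta,\gamma)$. Suppose (2.2) holds and $\mu$ is $M^{-1}$ times counting measure on a finite set $X$. Then each $U\in\mathcal U_{t,s}$, $t\in\mathcal T_s$, has a subset $U^*$, covered by at most $R^\gamma$ translates of $Q_{t,s}$, such that*
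$$R^{-s}\sum_{t\in\mathcal T_s}\ \sum_{U\in\mathcal U_{t,s}}\mu(U\setminus U^*)^{4/3}\le R^{A\eta}\|\mu\| .$$

This is trivial for $n=2$, so we assume $n\ge3$ in §§3–4.

## 3. A rigidity lemma for Lipschitz functions

We use the sup norm on $\mathbb R^{n+1}$. Let $\mathbf e_j$ and $\partial_j$ refer to the variable $a_j$, and $\mathbf e_0$ and $\partial_0$ to $\sigma$. Put $\mathbf 1=\mathbf e_1+\dots+\mathbf e_n$, and write $\wedge$ for the coordinatewise minimum. The points
$$\ell(v,\sigma)=\big((v,v+\sigma,\dots,v+(n-1)\sigma),\ \sigma\big)$$
form a 2-plane $L$. Let $L_+$ be the part of $L$ where $\sigma>0$.

**Lemma 4.** *Let $K:[0,\infty)\to\mathbb R$ be nondecreasing and 1-Lipschitz, with $K(0)=0$. Let $h:\mathcal A\to\mathbb R$ be $(n+2)$-Lipschitz and satisfy the following.*

**(h1)** *$h$ is nondecreasing in each $a_j$, nonincreasing in $\sigma$, and $h(a,\sigma)\le(a_1)_+$.*

**(h2)** *If $(a,\sigma),(a',\sigma'),(b,\sigma')\in\mathcal A$, $a\le a'$ and $\sigma\ge\sigma'$, then*
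$$h(a,\sigma)-h(a\wedge b,\sigma)\le h(a',\sigma')-h(a'\wedge b,\sigma').$$

**(h3)** *Let $p=\ell(v,\sigma)$, $1\le j<n$, $0<\epsilon<\Delta<\sigma$ and $q=p-\Delta\mathbf e_j+\Delta\mathbf e_0$. If $h(q-\epsilon\mathbf e_{j+1})<h(q)$, then*
$$h(p)-h(q)-h(p-\Delta\mathbf 1)+h(p-\Delta\mathbf 1+\Delta\mathbf e_0)\ge K(\sigma+\Delta)-K(\sigma)-2\epsilon .$$

*There is $c_*=c_*(n)>0$ such that, whenever $p=\ell(v,\sigma)\in L_+$ and*
$$\Theta(p):=h(p)-v_++3K(\sigma)-2\sigma>0,$$
*the function $h$ is independent of $a_3,\dots,a_n$ on $\{q\in\mathcal A:|q-p|<c_*\Theta(p)\}$.*

**Proof.** Near $L_+$ the set $\mathcal A$ agrees with the convex cone $\mathcal C=\{a_{j+1}-a_j\le\sigma\ \forall j\}$. This cone is invariant under translation by $L$. A *blow-up* at $p\in L_+$ is a locally uniform limit on $\mathcal C$ of
$$h_r(q)=r^{-1}\big(h(p+rq)-h(p)\big)$$
along a sequence $r\downarrow0$. Blow-ups exist by the Arzelà–Ascoli theorem.

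*Step 1: at almost every $p\in L_+$, every blow-up has the form*
$$G(a,\sigma)=G_0(\sigma)+\sum_{j=1}^nG_j(a_j),\qquad G_0(0)=\dots=G_n(0)=0. \tag{3.1}$$

By (h2), the distributions $\partial_i\partial_jh$ ($1\le i<j$) and $-\partial_0\partial_jh$ ($j\ge1$) are non-negative measures on the interior of $\mathcal A$. The vector fields $\nabla_1=\sum_{j\ge1}\partial_j$ and $\nabla_2=\partial_0+\sum_{j\ge1}j\partial_j$ are parallel to $L$. Direct expansion, with all indices in $\{1,\dots,n\}$, gives
$$\mathfrak m:=\sum_{i<j}(j-i)^2\partial_i\partial_jh-\sum_jj\,\partial_0\partial_jh=\nabla_1\Big(\sum_jj^2\partial_jh\Big)-\nabla_2\Big(\sum_jj\,\partial_jh\Big).$$

Write $\mathbb R^{n+1}=L\oplus L^\perp$ and test this identity against $\chi_1\otimes\chi_2$. Here $\chi_1$ is a fixed bump on $L_+$, and $0\le\chi_2\le1$ is supported in the interior of $\mathcal C\cap L^\perp$, within $O(r)$ of the origin. The derivatives fall only on $\chi_1$, and $\nabla h$ is bounded. Hence for compact $F\subset L_+$ and small $r$, the $r$-neighbourhood of $F$ has $\mathfrak m$-measure $O_F(r^{n-1})$. By Fubini's theorem,
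$$\int_Fr^{-n}\,\mathfrak m\{q:|q-p|<r\}\,dp\lesssim_Fr .$$
Summing over dyadic $r$ shows that $\mathfrak m\{|q-p|<r\}=o(r^n)$ for almost every $p\in L_+$.

At such a point, the mixed second derivatives of $h_r$ have mass $o(1)$ on bounded subsets of the interior of $\mathcal C$. So all mixed second derivatives of $G$ vanish there. Since $\mathcal C$ is convex, (3.1) follows.

Call $p=\ell(v,\sigma)$ *regular* if all its blow-ups have the form (3.1) and $\kappa=K'(\sigma)$ exists.

*Step 2: if $G$ is a blow-up at a regular point, $G_k\not\equiv0$, and $G_j\equiv0$ for $j>k$, then*
$$G\big((j-k)_{j=1}^n,\,1\big)\le-\binom k2\kappa . \tag{3.2}$$

Suppose $G_{j+1}\not\equiv0$ for some $1\le j<n$. Fix $y\in\mathbb R$ and $0<\epsilon<\Delta$. As $G_{j+1}$ is nondecreasing and nonconstant, there is $y'$ with $G_{j+1}(y'-\epsilon)<G_{j+1}(y')$. Let $p'\in L$ be the point with $a_j=y$ and $a_{j+1}=y'$.

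For small $r$ in the defining sequence, (h3) applies at $p+rp'$ with parameters $r\epsilon$ and $r\Delta$. Divide by $r$, let $r\to0$ and use (3.1). This gives $G_j(y)-G_j(y-\Delta)\ge\kappa\Delta-2\epsilon$. Letting $\epsilon\to0$, we get $G_j'\ge\kappa$ almost everywhere.

If $\kappa>0$, downward induction gives $G_j'\ge\kappa$ for all $1\le j<k$. If $\kappa=0$, the same holds by (h1). Also $G_0(1)\le0$ by (h1). This proves (3.2).

*Step 3: propagation along lines in $L$.* Let
$$D(\sigma)=3K(\sigma)-2\sigma-\min_{0\le\sigma_0\le\sigma}\big(3K(\sigma_0)-2\sigma_0\big).$$
Then $D$ is Lipschitz, $0\le D(\sigma)\le\sigma$, and $D'=3K'-2$ almost everywhere on $\{D>0\}$. For $k\ge3$ and $p=\ell(v,\sigma)$ put
$$\Theta_k(p)=h(p)-v_++\tfrac{k-1}2D(\sigma).$$
These functions are $O_n(1)$-Lipschitz for $k\le n+1$, and $\Theta\le\Theta_3\le\Theta_4\le\cdots$. By (h1),
$$\Theta_k(p)\le\tfrac{k-1}2D(\sigma)\le\tfrac{k-1}2\sigma. \tag{3.3}$$

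We prove the following for $k=n+1,n,\dots,3$.

**(I$_k$)** There is $c_k=c_k(n)>0$ such that, if $\Theta_k(p)>0$, then $h$ is independent of $a_k,\dots,a_n$ on $\mathcal B_k(p)=\{q\in\mathcal A:|q-p|<c_k\Theta_k(p)\}$.

The statement (I$_{n+1}$) is vacuous, and (I$_3$) implies the lemma. Assume (I$_{k+1}$). Put $\mathbf f=\mathbf e_k+\dots+\mathbf e_n$ and
$$p_u(\sigma)=\big((u+(j-k)\sigma)_j,\ \sigma\big)\in L,\qquad \partial^-h(q)=\liminf_{\epsilon\downarrow0}\frac{h(q)-h(q-\epsilon\mathbf f)}\epsilon .$$

We need a comparison. Let $q=(a,\sigma)\in\mathcal A$, let $0<\sigma'\le\min_j(a_{j+1}-a_j)$, and put $q'=p_{a_k}(\sigma')=(a',\sigma')$. If $q$ and $q'$ lie in a common set $\mathcal B_{k+1}(\cdot)$, then
$$\partial^-h(q)\le\partial^-h(q'). \tag{3.4}$$
To see this, note that $a\wedge a'$ agrees with $a$ in the coordinates $j\le k$, and with $a'$ in the coordinates $j\ge k$. By (I$_{k+1}$) we may replace $q$ by $(a\wedge a',\sigma)$ on the left of (3.4). Then (h2) with $b=a'-\epsilon\mathbf f$ gives (3.4).

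Now let $\Theta_k(p)>0$, take $c_k$ much smaller than $c_{k+1}$, and suppose the conclusion of (I$_k$) fails. The set $\mathcal B_k(p)$ is convex with nonempty interior, so $\partial^-h>0$ on a subset of positive measure. By Step 1 and Fubini's theorem, we can choose $q=(a,\sigma)$ in this subset so that, with $u=a_k$, almost every point of the ray $p_u$ is regular.

Let $\sigma'=\min_j(a_{j+1}-a_j)$ and $q'=p_u(\sigma')$. Then $|q'-p|\lesssim_nc_k\Theta_k(p)$. If $c_k$ is small enough in terms of $n$, then $\sigma'>0$ by (3.3), $q'\in\mathcal B_{k+1}(p)$, and $\Theta_k(q')>0$. By (3.4), $\partial^-h(q')>0$.

Let $(\sigma_0,\sigma']$ be the maximal interval on which $\Theta_k\circ p_u>0$. By (3.3) and continuity, $\Theta_k(p_u(\sigma_0))=0$. On this interval $D>0$, and (3.4) shows that $\partial^-h\circ p_u$ is locally nonincreasing. Hence $\partial^-h\circ p_u>0$ throughout the interval.

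Every blow-up along this segment therefore has $G_j\equiv0$ for $j>k$, by (I$_{k+1}$), and $G_k\not\equiv0$. By (3.2), almost everywhere on the interval,
$$(\Theta_k\circ p_u)'\le-\binom k2K'+(k-1)+\frac{k-1}2(3K'-2)=-\frac{(k-1)(k-3)}2K'\le0 .$$
This contradicts $\Theta_k(p_u(\sigma_0))=0<\Theta_k(p_u(\sigma'))$. ∎

## 4. Proof of Proposition 3

### 4.1 A sequence of counterexamples

From each tile $U$, repeatedly delete a translate of $Q_{t,s}$ that carries more than the fraction $R^{-\gamma/2}$ of the remaining mass. Stop when this is impossible, or after $\lfloor R^\gamma\rfloor$ deletions. Let $U^*$ be the deleted part and $U^\circ=U\setminus U^*$. For large $R$, either $\mu(U^\circ)\le1$ or
$$\mu\big(U^\circ\cap(z+Q_{t,s})\big)\le R^{-\gamma/2}\mu(U^\circ)\quad\text{for all }z. \tag{4.1}$$
Tiles with $\mu(U^\circ)\le1$ contribute at most $2\|\mu\|$ to the left side of the desired estimate.

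Take $A=n/c_*$, and suppose the estimate fails along a sequence $R\to\infty$. We pass to subsequences freely. By dyadic pigeonholing there are $m\in[0,s]$ and families $\mathcal F$ of pairs $(t,U)$ satisfying (4.1), with
$$\mu(U^\circ)=R^{m+o(1)},\qquad R^{-s+4m/3}\,\#\mathcal F\ge R^{A\eta-o(1)}\|\mu\| .$$
For $t\in\mathcal T_s$ choose $\bar t\in\Omega\cap[t,t+R^{-s})$. Let
$$\mathcal I=\{(x,\bar t):\ (t,U)\in\mathcal F,\ x\in X\cap U^\circ\}.$$
Since $\#X=M\|\mu\|$,
$$\#\mathcal I=MR^{m+o(1)}\#\mathcal F\ge R^{A\eta+s-m/3-o(1)}\#X. \tag{4.2}$$

### 4.2 The limiting entropy function

For $(x,t)\in\mathcal I$ and $p=(a,\sigma)\in\mathcal A$ define
$$t_\sigma=R^{-\sigma}\lfloor R^\sigma t\rfloor,\qquad Z_p=\Big(t_\sigma,\ \big(\lfloor R^{-a_j}x_j(t_\sigma)\rfloor\big)_j\Big).$$
Write $Z\succeq Z'$ if each value of $Z$ is compatible with $O(1)$ values of $Z'$. Write $Z\simeq Z'$ if this holds in both directions. For $\sigma\ge\sigma'$ and subscripts in $\mathcal A$, (2.1) gives:

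1. $Z_{(a,\sigma)}\succeq Z_{(a',\sigma')}$ if $a\le a'$.
2. $(Z_{(b,\sigma')},t_\sigma)\simeq Z_{(b,\sigma)}$ and $(Z_{(b,\sigma')},Z_{(a,\sigma)})\simeq Z_{(a\wedge b,\sigma)}$.
3. Each value of $Z_p$ is compatible with $O(R^{(n+1)|p-q|})$ values of $Z_q$.

We replace $\mathcal I$ by a subset of relative size $R^{-o(1)}$, which preserves (4.2), and let $(x,t)$ be uniformly distributed on it. We can arrange that for every $p\in\mathcal A$ there is a number $\mathsf H(p)$ with
$$\#\{\text{values of }Z_p\}\le R^{\mathsf H(p)+o(1)},\qquad \max_z\Pr(Z_p=z)\le R^{-\mathsf H(p)+o(1)}. \tag{4.3}$$
Indeed, for one $p$, the map $Z_p$ has $R^{O_p(1)}$ fibres. Discard those of less than half the average size, sort the rest into $O_p(\log R)$ dyadic size classes, and keep the heaviest class. This gives (4.3) for that $p$, and (4.3) survives further refinements of relative size $R^{-o(1)}$. Do this for the first $i(R)$ points of a countable dense subset of $\mathcal A$, where $i(R)\to\infty$ slowly. Property 3 then extends (4.3) to all $p$ and shows that $\mathsf H$ is $(n+1)$-Lipschitz.

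Let $H$ denote Shannon entropy in base $R$. By (4.3), $H(Z_p)\to\mathsf H(p)$. Along a subsequence, $H(t_\sigma\mid x)\to K(\sigma)$ for all $\sigma\ge0$, where $K$ is nondecreasing and 1-Lipschitz with $K(0)=0$. We have
$$H(x\mid Z_p)=H(x)+H(t_\sigma\mid x)-H(Z_p). \tag{4.4}$$

By (2.3), $H(x\mid Z_p)\le\log_RM+(a_1)_++o(1)$. At $p_*=\ell(s,s)$, the variable $Z_{p_*}$ records the element of $\mathcal F$. So by (4.2),
$$H(x\mid Z_{p_*})\ge\log_R(\#\mathcal I/\#\mathcal F)=\log_RM+m+o(1).$$
Thus $H(x)-\log_RM$ is bounded, and we may define
$$h(p)=\lim\big(H(x\mid Z_p)-\log_RM\big)=\text{const}+K(\sigma)-\mathsf H(p).$$

This function is $(n+2)$-Lipschitz. Property 1 and the upper bound above give (h1). By property 2, the two sides of (h2) are the limits of
$$H\big(Z_{(b,\sigma')}\mid Z_{(a,\sigma)}\big)\quad\text{and}\quad H\big(Z_{(b,\sigma')}\mid Z_{(a',\sigma')}\big).$$
So (h2) follows from property 1.

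### 4.3 Verification of (h3)

Let $p=(a,\sigma)$, $q$, $j$, $\epsilon$ and $\Delta$ be as in (h3). Put
$$Z=Z_p,\quad Z'=Z_q,\quad Z''=Z_{q-\epsilon\mathbf e_{j+1}},\quad Y=Z_{p-\Delta\mathbf 1},\quad T=t_{\sigma+\Delta}.$$
By property 2, $(Y,Z')\simeq(Y,T)\simeq Z_{p-\Delta\mathbf 1+\Delta\mathbf e_0}$.

Let $(\tilde x,\tilde t)$ be a copy of $(x,t)$ with the same value of $Z'$, conditionally independent given that value. Its associated variables carry tildes. We have $|(x-\tilde x)_j(T)|\le R^{a_j-\Delta}$. We claim that with probability $1-o(1)$,
$$|(x-\tilde x)_{j+1}(T)|\ge R^{a_{j+1}-\epsilon}=R^{a_j+\sigma-\epsilon}. \tag{4.5}$$
If (4.5) fails, then $\tilde Z''$ is one of three values determined by $Z''$. The probability of this is at most
$$3\,\#\{\text{values of }Z'\}\max_z\Pr(Z''=z)\le R^{\mathsf H(q)-\mathsf H(q-\epsilon\mathbf e_{j+1})+o(1)}.$$
This tends to zero by the hypothesis of (h3).

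Choose points $y,\tilde y$ in the boxes specified by $Y,\tilde Y$, depending only on $Y,\tilde Y$. Put $F(u)=(y-\tilde y)_j(u)$ on the interval $I=\{u\in[0,1]:|u-t_\sigma|\le R^{-\sigma}\}$, which contains $T$. For $u\in I$, (2.1) gives
$$x-y,\ \tilde x-\tilde y\in CR^{-\Delta}B(u,a),\qquad y-\tilde y\in CB(u,a).$$
Since $\epsilon<\Delta$, on the event (4.5) we obtain
$$|F(T)|\lesssim R^{a_j-\Delta},\qquad |F'(T)|\ge\tfrac12R^{a_j+\sigma-\epsilon},\qquad \sup_I|F''|\lesssim R^{a_j+2\sigma}.$$

Cut $I$ into $O(R^\epsilon)$ intervals on each of which $F'$ varies by at most $\frac14R^{a_j+\sigma-\epsilon}$. In each of them, the points satisfying the first two inequalities lie in an interval of length $O(R^{-\sigma-\Delta+\epsilon})$. So, given $Y$ and $\tilde Y$, the variable $T$ has $O(R^{2\epsilon})$ possible values on the event (4.5). It has $O(R^\Delta)$ possible values in any case. Hence
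$$H(T\mid Y,\tilde Y)\le2\epsilon+o(1).$$

We have $Y\succeq Z$. We also have $\tilde Y\succeq Z$, because $|t-\tilde t|\le R^{-\sigma}$ and $x-\tilde x\in CB(t,a)$. Submodularity of entropy gives $H(Y,\tilde Y)\le2H(Y)-H(Z)+o(1)$. With conditional independence, this yields
$$2H(Y,Z')-H(Z')=H(Y,\tilde Y,Z')\le2H(Y)-H(Z)+2\epsilon+o(1).$$
Rearranging,
$$H(Z')-H(Z)+H(Y)-H(Y,Z')\ \ge\ H(Z'\mid Y)-2\epsilon-o(1).$$
The left side converges to the left side of the inequality in (h3). On the right,
$$H(Z'\mid Y)\ge H(T\mid x,t_\sigma)\ge H(T\mid x)-H(t_\sigma\mid x)\to K(\sigma+\Delta)-K(\sigma).$$
This proves (h3).

### 4.4 The contradiction

We showed that $h(p_*)\ge m$. Since $t_s$ determines $t$, (4.2) gives
$$K(s)=\lim\big(\log_R\#\mathcal I-H(x)\big)\ge A\eta+s-m/3 .$$
Therefore $\Theta(p_*)\ge m-s+3K(s)-2s\ge3A\eta$.

Let $q_*=((s,2s,3(s-\eta),\dots,n(s-\eta)),s)\in\mathcal A$. Then $|q_*-p_*|=n\eta<c_*\Theta(p_*)$, so Lemma 4 gives $h(q_*)=h(p_*)\ge m$.

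On the other hand, $Z_{q_*}$ determines $t$ and confines $x$ to a translate of the cell. Such a translate meets $O(1)$ tiles. So (4.1) gives $h(q_*)\le m-\gamma/2$, a contradiction. ∎

## 5. The Fourier estimate

**Proposition 5.** *Assume (2.2) with $\Omega$ measurable, and let $\nu$ be a complex measure with $|\nu|\le\mu$. Then for every $\varepsilon>0$,*
$$\int_\Omega|\widehat\nu(\phi(t))|^2\,dt\lesssim_\varepsilon R^{1/3+\varepsilon}\|\mu\| .$$

### 5.1 The planar input

Fix $N=n+2$ and a large constant $C_0$. For dyadic $\rho<1$ and $c\in\rho\mathbb Z\cap[0,1)$, define on $\mathbb R^2$
$$\theta_c=\{(c,c^2/2)+\beta_1\rho(1,c)+\beta_2\rho^2(0,1):|\beta_i|\le C_0\},$$
$$\|y\|_c=\max(\rho|y_1+cy_2|,\rho^2|y_2|),\qquad \omega_c(y)=\rho^3(1+\|y\|_c)^{-N}.$$

We use the following known theorem. *If $f_c\in L^2(\mathbb R^2)$ has Fourier support in $\theta_c$ and $V\ge0$ is bounded, then*
$$\int\Big|\sum_cf_c\Big|^2V^{2/3}\lesssim_\varepsilon\rho^{-\varepsilon}\Big(\sum_c\int|f_c|^2\,(V*\omega_c)\Big)^{2/3}\Big(\sum_c\|f_c\|_2^2\Big)^{1/3}. \tag{5.1}$$

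This is the weighted form, due to [CIW, §4], of the refined decoupling theorem of [GIOW]. It is the case $n=2$, $w=V^{2/3}$ of [CLPY, Theorem 2.2]. There the first sum runs over wave packets $f_T$, weighted by averages of $V$ over dilates of $T$. One passes to (5.1) using $\|f_T\|_2^2\lesssim\int|f_c(y)|^2(1+\|y-y_T\|_c)^{-3N}dy$, where $y_T$ is the centre of $T$. The factor $C_0$ is handled by splitting the caps into boundedly many families.

Let $\widehat{k_c}$ be a smooth bump adapted to $\theta_c$ and equal to 1 on the concentric cap $\frac12\theta_c$. Then $|k_c(y)|\lesssim_{N'}\rho^3(1+\|y\|_c)^{-N'}$ for every $N'$.

**Lemma 6.** *If $u\in L^2(\mathbb R^2)$ and $0<\sup V\le\Lambda\inf V<\infty$, then*
$$\sum_c\int|u*k_c|^2(V*\omega_c)^{-2/3}\lesssim_\varepsilon\rho^{-\varepsilon}\log(2\Lambda)\int|u|^2V^{-2/3}.$$

**Proof.** Fix a dyadic number $\beta$ and put
$$O_c=\{\beta\le V*\omega_c<2\beta\},\qquad \Sigma=\sum_c\int_{O_c}|u*k_c|^2,\qquad f_c=\big(1_{O_c}(u*k_c)\big)*\overline{k_c(-\,\cdot)} .$$
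Since $\|k_c\|_1\lesssim1$ and $\omega_c*|k_c|\lesssim\omega_c$, we have $\sum\|f_c\|_2^2\lesssim\Sigma$ and $\sum\int|f_c|^2(V*\omega_c)\lesssim\beta\Sigma$. Also $\Sigma=\langle u,\sum f_c\rangle$. By Cauchy–Schwarz and (5.1),
$$\Sigma^2\lesssim\rho^{-\varepsilon}\beta^{2/3}\,\Sigma\int|u|^2V^{-2/3}.$$
Divide by $\beta^{2/3}\Sigma$ and sum over the $O(\log2\Lambda)$ relevant values of $\beta$. ∎

### 5.2 The energy

We may assume that $\mu$ is $M^{-1}$ times counting measure on a finite set. To see this, cut $\mathbb R^n$ into tiny cubes $q$. Put $\lfloor M\mu(q)\rfloor$ points in each, with $\mu$-mass $1/M$ and $\nu$-mass $\nu(q)/(M\mu(q))$. This at most doubles $\mathcal M\mu$, keeps the support in $S_{2R}$, and approximates $\widehat\nu\circ\phi$ arbitrarily well.

Fix a large integer $J$, and put
$$\eta=\frac1{2J},\qquad \rho=R^{-\eta},\qquad \lambda=R^{\eta^2}.$$
Increasing $R$ by a bounded factor, we assume that $\rho$ is dyadic.

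Let $s\in\{2\eta,3\eta,\dots,\frac12\}$, $\delta=R^{-s}$, $t\in\mathcal T_s$ and $P=P_{t,s}$. We use the frequency coordinates $\zeta$ defined by
$$\xi=\phi(t)+\sum_{j=1}^n\zeta_j\delta^j\phi^{(j)}(t).$$
Let $\widehat{\Psi_P}(\xi)$ be a fixed smooth function of $\zeta$, equal to 1 on $[-2,2]^n$ and supported in $[-3,3]^n$. Then $|\Psi_P(z)|\lesssim_{N'}|P|^{-1}(1+\|z\|_P)^{-N'}$. Define
$$u_P=\nu*\Psi_P,\qquad V_P(z)=R^{-2}\delta^{-3}+\int(1+\|z-x\|_P)^{-N}d\mu(x),$$
$$\mathcal E(s)=\delta\sum_{t\in\mathcal T_s}|P|\int|u_P|^2\,V_P^{-2/3}.$$
By (2.3) and the triangle inequality,
$$R^{-2}\le V_P\lesssim\delta^{-1},\qquad V_P(z)\le(1+\|z-z'\|_P)^NV_P(z'). \tag{5.2}$$
Since $|P||u_P|\lesssim V_P$ and $\|u_P\|_1\lesssim\|\mu\|$, we have $\mathcal E(s)\lesssim\delta^{-1/3}\|\mu\|$. In particular $\mathcal E(2\eta)\lesssim R^\eta\|\mu\|$.

We will prove, for $2\eta\le s<\frac12$,
$$\mathcal E(s+\eta)\lesssim\lambda^{2n+2}\mathcal E(s)+R^{A\eta}\|\mu\|. \tag{5.3}$$

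### 5.3 Proof of (5.3)

**Geometry.** Each $t'\in\mathcal T_{s+\eta}$ has the form $t+c\delta$ with $t\in\mathcal T_s$ and $c\in\rho\mathbb Z\cap[0,1)$. Put $P'=P_{t',s+\eta}$ and $Q=Q_{t',s+\eta}$, so that $|Q|\approx\rho^{-3}|P|$. Taylor's formula gives, for $0\le i\le n$ and any $c\in[0,1]$,
$$\delta^i\phi^{(i)}(t+c\delta)=\sum_{j=i}^n\frac{c^{j-i}}{(j-i)!}\,\delta^j\phi^{(j)}(t)+O(\delta^{n+1}). \tag{5.4}$$
In the basis $(\delta^j\phi^{(j)}(t))_{j\ge1}$, the error has coefficients $O(\delta)=O(\rho^2)$. So for large $R$ and $C_0$, on the support of $\widehat{\Psi_{P'}}$ we have $\zeta\in[-2,2]^n$ and $(\zeta_1,\zeta_2)\in\frac12\theta_c$.

For $y\in\mathbb R^2$, let $\iota y$ be the vector $x$ with $(\delta^jx_j(t))_j=(y_1,y_2,0,\dots,0)$. By (5.4),
$$\big(\delta^j(\iota y)_j(t')\big)_j=(y_1+cy_2,\ y_2,\ 0,\dots,0)+O(\rho^2|y|).$$
Together with (2.1), this gives
$$\|\iota y\|_Q\lesssim\|y\|_c,\qquad \|z\|_{P'}\le\|z\|_Q\lesssim\|z\|_P,\qquad \|z\|_{P'}\lesssim\rho\|z\|_P. \tag{5.5}$$

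**Planar decoupling.** Define
$$\tilde u_{P'}(z)=\int_{\mathbb R^2}u_P(z-\iota y)\,e(\iota y\cdot\phi(t))\,k_c(y)\,dy .$$
Its Fourier transform is $\widehat{u_P}(\xi)\widehat{k_c}(\zeta_1,\zeta_2)$. Hence $u_{P'}=\tilde u_{P'}*\Psi_{P'}$.

We claim that
$$\int(1+\|z-\iota y\|_P)^{-N}\omega_c(y)\,dy\lesssim\rho^3(1+\|z\|_{P'})^{-N}.$$
Each of the two factors in the integrand has integral $O(1)$. Where $\|z-\iota y\|_{P'}\le\frac12(1+\|z\|_{P'})$, (5.5) gives $\omega_c(y)\lesssim\rho^3(1+\|z\|_{P'})^{-N}$. Elsewhere, (5.5) bounds the first factor by $C\rho^N(1+\|z\|_{P'})^{-N}$. This proves the claim. Consequently
$$\int V_P(z-\iota y)\,\omega_c(y)\,dy\lesssim\rho^3V_{P'}(z).$$

Apply Lemma 6 on each plane parallel to $\iota\mathbb R^2$, to the function $u_P(z)e(-z\cdot\phi(t))$ and the weight $V_P$. Integrating over these planes gives
$$\sum_{t'\in\mathcal T_{s+\eta}\cap[t,t+\delta)}\int|\tilde u_{P'}|^2V_{P'}^{-2/3}\lesssim\lambda\rho^2\int|u_P|^2V_P^{-2/3}. \tag{5.6}$$

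**From cells to planks.** For $U\in\mathcal U_{t',s+\eta}$ let $z_U$ be its centre, and put $d(U,U')=1+\|z_U-z_{U'}\|_{P'}$. The identity $u_{P'}=\tilde u_{P'}*\Psi_{P'}$ gives, for $z\in U'$,
$$|P'||u_{P'}(z)|\lesssim\sum_Ud(U,U')^{-2N}\int_U|\tilde u_{P'}| .$$
By (5.2) and Young's inequality on $\mathbb Z^n$,
$$|P'|\int|u_{P'}|^2V_{P'}^{-2/3}\lesssim\sum_U\Big(\int_U|\tilde u_{P'}|\Big)^2V_{P'}(z_U)^{-2/3}. \tag{5.7}$$

Apply Proposition 3 at $s+\eta$ with $\gamma=\eta^2$, and let $\mathcal G=\bigcup_UU^*+\lambda Q$. We split each integral over $U$ in (5.7) into the parts inside and outside $\mathcal G$.

**The part inside $\mathcal G$.** Since $Q\subset P'$, the set $U\cap\mathcal G$ is covered by $O(\lambda^{n+1})$ translates of $2\lambda Q$. So $|U\cap\mathcal G|\lesssim\lambda^{2n+1}\rho^{-3}|P|$. By Cauchy–Schwarz and (5.6), these parts contribute to $\mathcal E(s+\eta)$ at most a constant times
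$$\rho\delta\sum_{t\in\mathcal T_s}\lambda^{2n+1}\rho^{-3}|P|\cdot\lambda\rho^2\int|u_P|^2V_P^{-2/3}=\lambda^{2n+2}\mathcal E(s).$$

**The part outside $\mathcal G$.** We have $|\tilde u_{P'}|\le\mu*\Phi$, where $\Phi(z)=\int|\Psi_P(z-\iota y)||k_c(y)|\,dy$. By (5.5),
$$\int\Phi(z)(1+\|z\|_Q)^{N'}dz\lesssim_{N'}1\quad\text{for every }N'.$$
If $z\notin\mathcal G$ and $x$ lies in one of the sets $U'^*$, then $\|z-x\|_Q>\lambda$. Taking $N'$ large, we get
$$b_U:=\int_{U\setminus\mathcal G}|\tilde u_{P'}|\lesssim\sum_{U'}d(U,U')^{-N}\big(\mu(U'\setminus U'^*)+R^{-1}\mu(U')\big).$$
In particular $b_U\lesssim V_{P'}(z_U)$. By Young's inequality and the bound $\mu(U)\lesssim R^{1/2}$,
$$\sum_Ub_U^2\,V_{P'}(z_U)^{-2/3}\lesssim\sum_Ub_U^{4/3}\lesssim\sum_U\mu(U\setminus U^*)^{4/3}+\|\mu\| .$$
Multiply by $\rho\delta$ and sum over $t'$. By Proposition 3 the total is $O(R^{A\eta}\|\mu\|)$. This proves (5.3).

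### 5.4 End of the proof of Proposition 5

Since $\lambda^J=R^{\eta/2}$, iterating (5.3) gives $\mathcal E(\frac12)\lesssim R^{O_n(\eta)}\|\mu\|$.

Now let $\delta=R^{-1/2}$, $t\in\mathcal T_{1/2}$ and $P=P_{t,1/2}$. Use the coordinates $y_j=\delta^jx_j(t)$, write $y=(y_1,y')$, and put $u^\sharp(y)=u_P(x)e(-x\cdot\phi(t))$.

By (5.4), $\widehat\nu=\widehat{u_P}$ on the arc $\{\phi(t+c\delta):0\le c\le1\}$, and $d\zeta_1/dc\approx1$ along it. Minkowski's inequality in $y'$ and Plancherel's theorem in $y_1$ give
$$\int_t^{t+\delta}|\widehat\nu\circ\phi|^2\lesssim\delta\Big(|P|\int\|u^\sharp(\cdot,y')\|_{L^2(\mathbb R)}\,dy'\Big)^2 .$$
On $S_R$ we have $|y_j|\le1$ for $j\ge2$. By the decay of $\Psi_P$, the region $|y'|>\lambda$ therefore contributes $O(R^{-2}\|\mu\|)$ inside the bracket. Cauchy–Schwarz on the remaining region gives
$$\int_t^{t+\delta}|\widehat\nu\circ\phi|^2\lesssim\lambda^{n-1}\delta|P|\,\|u_P\|_2^2+\delta\|\mu\| .$$
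By (5.2), $V_P^{2/3}\lesssim R^{1/3}$. Summing over $t$,
$$\int_\Omega|\widehat\nu\circ\phi|^2\lesssim\lambda^{n-1}R^{1/3}\mathcal E(\tfrac12)+\|\mu\|\lesssim R^{1/3+O_n(\eta)}\|\mu\| .$$
Taking $J$ large completes the proof. ∎

## 6. Proofs of the theorems

### Theorem 1(a)

We prove it for all $\mu$ supported in $S_R$, using the duality argument of [CZ, Lemma 2.1].

Since $R^{-2}\|\mu\|\lesssim\mathcal M\mu\le\|\mu\|$, the interval $[0,1)$ splits into $O(\log R)$ sets on each of which $\mathcal M\mu$ is constant up to a factor 2. At a logarithmic cost we may assume that $g$ is supported in one such set $\Omega$. Normalise so that $\|g\|_2=1$ and $\frac12\le\mathcal M\mu\le1$ on $\Omega$.

For $\beta>0$ let $\mu_\beta$ be the restriction of $\mu$ to $\{|Eg|>\beta\}$, and let $d\nu=(\overline{Eg}/|Eg|)\,d\mu_\beta$. Proposition 5, applied to $\mu_\beta$, gives
$$\beta\|\mu_\beta\|\le\int Eg\,d\nu=\int_\Omega g\,(\widehat\nu\circ\phi)\lesssim\big(R^{1/3+\varepsilon}\|\mu_\beta\|\big)^{1/2}.$$
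So $\beta^2\|\mu_\beta\|\lesssim R^{1/3+\varepsilon}$. We have $|Eg|\le1$, and the set $\{|Eg|\lesssim R^{-1}\}$ contributes $O(1)$ to $\int|Eg|^2d\mu$. Summing over dyadic $\beta\in[R^{-1},1]$ finishes the proof. ∎

### Theorem 2(a)

Cut $[0,1]$ into intervals $I=[t_0,t_0+r]$ of length $r=1/\lceil R^{1/k}\rceil$. Let $\Gamma(u)=(u^j/j!)_{j=1}^{k-1}$, a well-curved curve in $\mathbb R^{k-1}$. For $x\in B_R$ put $y(x)=(r^jx\cdot\phi^{(j)}(t_0))_{j=1}^{k-1}$. Then
$$x\cdot\big(\phi(t_0+ru)-\phi(t_0)\big)=y(x)\cdot\Gamma(u)+\varphi_x(u),\qquad \varphi_x(0)=0,\quad|\varphi_x'|\le1. \tag{6.1}$$

Let $\mu'$ be the image of $\mu$ under $y$. We have $|y_1|\le rR$ and $|y_j|\le r^2R$ for $j\ge2$. Since $r^3R\gtrsim1$, the measure $\mu'$ is supported in the set $S_{R'}$ associated with $\Gamma$, where $R'=C_kr^2R$. Differentiating (6.1) gives
$$\mathcal M_\Gamma\mu'(u)\lesssim r^{-1}\mathcal M\mu(t_0+ru).$$

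Put $G(u)=g(t_0+ru)$. Writing $e(-\varphi_x(u))$ as $1$ plus the integral of its derivative, we get
$$|E(g1_I)(x)|\le r|E_\Gamma G(y(x))|+2\pi r\int_0^1|E_\Gamma(G1_{[u,1]})(y(x))|\,du .$$
By Minkowski's inequality and the version of Theorem 1(a) just proved, applied to $\Gamma$,
$$\int|E(g1_I)|^2d\mu\lesssim_{k,\varepsilon}(r^2R)^{1/3+\varepsilon}\int_I|g|^2\mathcal M\mu .$$
Cauchy–Schwarz over the $r^{-1}$ intervals gives the total factor $r^{-1}(r^2R)^{1/3+\varepsilon}\lesssim R^{\frac13+\frac1{3k}+\varepsilon}$.

A $C^\infty$ curve satisfies the hypothesis for any given $k$ after a dilation, which changes only the constant. ∎

### Part (b) of both theorems

This is a standard minimax argument. Let $C$ be the constant in (a), and fix a continuous $\chi$ with $1_{[-2,2]}\le\chi\le1_{[-3,3]}$. Let $m$ range over the integers with $|m|\le R\|\phi'\|_\infty+2$. The tuples $\pi=(\pi_m)$ in $L^\infty[0,1]$ with $\pi_m\ge0$ and $\sum_m\pi_m=1$ form a weak-$*$ compact convex set. Put
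$$W_\pi(t,v)=CR^\alpha|g(t)|^2\sum_m\pi_m(t)\chi(v-m),\qquad F(\pi,\mu)=\int\big(\mathcal R^*W_\pi-|Eg|^2\big)\,d\mu,$$
where $\mu$ ranges over probability measures on $B_R$. The function $F$ is affine and weak-$*$ continuous in each variable.

Given $\mu$, let $\pi(t)$ select the least $m$ that maximises $\int\chi(x\cdot\phi'(t)-m)\,d\mu(x)$. This maximum is at least $\mathcal M\mu(t)$, so $F(\pi,\mu)\ge0$ by (a).

By the minimax theorem, a single $\pi$ satisfies $F(\pi,\mu)\ge0$ for all $\mu$. Taking point masses gives $|Eg|^2\le\mathcal R^*W_\pi$ on $B_R$. Finally, $\int W_\pi(t,v)\,dv\le6CR^\alpha|g(t)|^2$. ∎
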